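\documentclass[twocolumn,showpacs,amsmath,amssymb,pre]{revtex4}

\begin{document}

\title{Lyapunov spectrum of a gas of soft scatterers on exponentially long times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stability of a fast particle among fixed, identical, smooth scatterers at Poisson points is derived from Newton's equations in any dimension $d\ge2$. All Lyapunov exponents are proved to follow scaling functions of one parameter, the ratio of the deflection angle $\epsilon$ to the reduced density. The law passes from the power $2/3$ of the interaction strength to Krylov's logarithm. It holds, outside an exponentially small probability, up to times of at least $\exp(c\epsilon^{-2/3})$, far beyond the transport time. At infinite time it is proved as an upper bound. This disproves the linear dependence on the interaction strength proposed by Elyutin.
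\end{abstract}
\pacs{05.45.-a, 05.20.Dd, 51.10.+y}
\maketitle

\textbf{1.} The quantitative theory of instability in gases begins with Krylov \cite{K}. For a particle of speed $v$ among hard disks of radius $a$ and small concentration $n$, his estimate of the Lyapunov exponent reads
\begin{equation}\label{kry}
\sigma\sim nav\ln\frac1{na^2}.
\end{equation}
Kinetic theory later supplied the constants, and the whole spectrum in higher dimensions \cite{vBD,dW}.

For soft scatterers the literature gives several answers. Kimball \cite{Ki} found conditions under which soft disks remain chaotic. Elyutin \cite{E} considered a particle of mass $m$ among weak planar centers of strength $V_0$ and range $\alpha^{-1}$. From a numerical fit to a random matrix model he proposed
\begin{equation}\label{ely}
\sigma=c\,\frac{|V_0|}{mv}\,\alpha^{1/2}n^{1/4}.
\end{equation}
For a weak continuous random potential, the white-noise approximation gives instead the power $2/3$ of the strength \cite{KW,AL,Ka,ST}. The stability equation then becomes a zero-energy Schr\"odinger equation with a known exponent \cite{H,DG}. Its counterpart with discrete kicks is the impurity model of Frisch and Lloyd \cite{FL,CTT}.

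These estimates treat the forces met along the path as independent. In a frozen array this is justified only until the particle turns back. Afterwards it can meet old scatterers, and since a smooth potential can focus neighboring paths, earlier growth might be undone. The rigorous kinetic limits \cite{KP,DGL,LT} describe the path rather than its stability, on times that are at most powers of the small parameter. For the standard map the same danger of cancellation was overcome only this year \cite{OAI,S}, by arguments that use the explicit form of that map.

Here we obtain the Lyapunov spectrum of the soft gas with no assumption of independence along the path. The result is the theorem of Sec.~6. It is two-sided for exponentially long times, and only an upper bound at infinite time.

\textbf{2.} A particle of mass $m$ and energy $mv^2/2$ moves in $\mathbb R^d$, $d\ge2$, in the potential
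\begin{equation}
V(\mathbf r)=V_0\sum_j f\bigl(\alpha(\mathbf r-\mathbf R_j)\bigr).
\end{equation}
The centers form a Poisson process of concentration $n$, and the scatterers may overlap. We take $V_0>0$ and let $f$ have either sign. The dimensionless parameters are
\begin{equation}
\epsilon=\frac{V_0}{mv^2},\qquad \nu=\frac n{\alpha^d},\qquad \kappa=\frac\epsilon\nu .
\end{equation}
From now on $m=v=\alpha=1$.

The profile $f$ is radial, of class $C^3$, and vanishes outside the unit ball. For an impact parameter $b\in\mathbb R^{d-1}$ put
\[
\psi(b)=\int f(x,b)\,dx,\qquad \chi(b)=\nabla^2\psi(b),
\]
where $\nabla^2$ denotes the Hessian matrix. We assume that $\det\chi(b)\neq0$ for almost all $|b|<1$. An example is $f=\pm(1-r^2)^4$. Integration by parts and isotropy give $\int\nabla\psi\,db=0$, $\int\chi\,db=0$ and
\begin{equation}\label{cov}
\int\chi_{ij}\chi_{kl}\,db=\frac I3\,(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),
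\end{equation}
with $I=\int\chi_{11}^2\,db>0$.

The particle starts at the origin in a uniformly random direction. Configurations carry the microcanonical weight $(1-2V(0))^{(d-2)/2}$ on the set $V(0)<1/2$. The motion exists for all times, since $|V|$ grows at most logarithmically. By Liouville's theorem and translation invariance, the joint law of the velocity and of the configuration seen from the particle is stationary (see \cite{KS} for this setting). Its density with respect to the plain Poisson law is bounded in $L^2$ for small $\epsilon$ and $\nu\le1$. We may therefore estimate exponentially small probabilities under the Poisson law.

Let $J_t$ be the derivative of the flow on energy-conserving variations, taken modulo the direction of the flow, with the Euclidean quotient norm. It is symplectic, with singular values $e^{\pm t\sigma_i(t)}$, where $\sigma_1(t)\ge\dots\ge\sigma_{d-1}(t)\ge0$. Its exterior powers satisfy $\ln\|\wedge^kJ_t\|=t\sum_{i\le k}\sigma_i(t)$ for $k\le d-1$. Since
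\begin{equation}\label{triv}
\ln\|J_t\|\le\int_0^t\bigl(1+\|\nabla^2V(\mathbf r(t'))\|\bigr)dt',
\end{equation}
the subadditive ergodic theorem gives the Lyapunov exponents $\sigma_i(\infty)$.

We compare this system with a sequence of independent thin lenses,
\begin{equation}\label{lens}
y''(x)=-\kappa\sum_j\chi(b_j)\,\delta(x-x_j)\,y(x),\quad y\in\mathbb R^{d-1},
\end{equation}
where $(x_j,b_j)$ is a Poisson process of unit intensity. We call Eq.~(\ref{lens}) the lens model and denote its nonnegative exponents by $F_1(\kappa)\ge\dots\ge F_{d-1}(\kappa)$. The aim is to show that $\sigma_i(t)\approx\nu F_i(\kappa)$.

The range of parameters is
\begin{equation}\label{range}
\epsilon\to0,\qquad e^{-1/\sqrt\epsilon}\le\nu\le1 .
\end{equation}
We use the scales
\begin{equation}\label{scales}
\begin{gathered}
\ell=\max\{\nu^{-1},(\nu\epsilon^2)^{-1/3}\},\qquad g=1+\ln^+\kappa,\\
\Lambda=\min\{\epsilon^{-1},(\nu\epsilon^2)^{-1/3}\}.
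\end{gathered}
\end{equation}
The exponents will be of order $g/\ell$, while the transport length is $1/\nu\epsilon^2=\Lambda^2\ell$. In the range (\ref{range}) we have $\epsilon^{-2/3}\le\Lambda\le\epsilon^{-1}$ and $\ln\ell=o(\Lambda)$.

Until the theorem we work along a sequence of parameters in this range with $\kappa\to\kappa_*\in[0,\infty]$. An event has \emph{overwhelming} probability if it fails with probability at most $e^{-c\Lambda}$, for some $c>0$ and all late terms of the sequence. The letters $c,C$ denote positive constants that do not change along the sequence.

\textbf{3.} We first describe the motion before the particle turns back. Let $w=|\dot{\mathbf r}|$ and $\mathbf e=\dot{\mathbf r}/w$. Let the columns of the $d\times(d-1)$ matrix $E$ be an orthonormal frame normal to $\mathbf e$, transported by
\[
\dot{\mathbf e}=E\Omega,\qquad\dot E=-\mathbf e\,\Omega^T,\qquad\Omega=-E^T\nabla V/w .
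\]
For a variation $x\mathbf e+Ey$ of the path, conservation of energy gives $\dot x-x\dot w/w=2\Omega\cdot y$. The normal part of the linearized equation of motion is
\[
\ddot y+2\dot x\Omega+x\dot\Omega-\Omega\Omega^Ty=-E^T\nabla^2V\,(x\mathbf e+Ey).
\]
Subtracting $x/w$ times the same equation for the solution $x=w$, $y=0$, we get the classical stability equation
\begin{equation}\label{jac}
\ddot y=-Ky,\qquad K=E^T\nabla^2V\,E+3\Omega\Omega^T .
\end{equation}
The pair $(y,\dot y)$ gives coordinates on the space in which $J_t$ acts. They distort the norm by a bounded factor wherever $|w-1|\le1/2$ and $\nabla V$ is bounded.

We now uncover the centers as the particle advances, a familiar device of kinetic theory (compare \cite{LT}). Point the first axis along the initial direction $\mathbf e_1$. Parametrize the path by arc length $s$, and continue it to $s<0$ as a straight line. To a center $\mathbf R_j$ assign the value $s_j$ at which the first coordinate of the particle is one unit less than that of the center, and put
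\[
b_j=E(s_j)^T\bigl(\mathbf R_j-\mathbf r(s_j)\bigr).
\]
Let $N(s)$ count the centers with $s-3<s_j\le s$ and $|b_j|<2$. Stop at the first $s=s_*\ge0$ at which $|\mathbf e-\mathbf e_1|\ge1/10$ or $N>\beta\Lambda$. Here $\beta$ is a small constant.

The path up to $s$ depends only on the centers with $s_j<s$. The map $\mathbf R\mapsto(s,b)$ preserves volume, because $dR_1=(\mathbf e\cdot\mathbf e_1)\,ds$ and $db=(\mathbf e\cdot\mathbf e_1)\,dR_\perp$. Hence the points $(s_j,b_j)$ have the compensator $\nu\,ds\,db$. After $s_*$ we append independent Poisson points of the same intensity. A marked point process with this deterministic compensator is Poisson, and its future is independent of the past \cite[Thm.~II.4.8]{JS}. Below, ``points'' are the points of this process with $|b_j|<2$.

Let $0\le s<s_*$, and let $\mathbf R_j$ be within unit distance of $\mathbf r(s)$. Since $\mathbf e\cdot\mathbf e_1>0.99$, we have $0<s-s_j<3$. Since $\mathbf e$ varies by at most $1/5$, we have $|b_j|<1+3/5$. So every center acting on the particle is counted in $N(s)$, and
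\begin{equation}\label{small}
|w-1|+|\Omega|+\|K\|\le C\epsilon N(s)\le C\beta .
\end{equation}
We take $\beta$ so small that the right side is below $1/2$.

On $[s_j,s_j+3]$ the path differs from its tangent line at $s_j$, and the frame from $E(s_j)$, by $O(\epsilon\int_{s_j}^{s_j+3}N\,ds)$. The tangent line crosses the whole support of the scatterer within this interval. Replace the path by this line in the force and the Hessian of the $j$th scatterer, using $f\in C^3$. The integrals of $N$ add up to at most $\int N^2ds$, and incomplete passages are counted by $N$ at the end points. Thus, for $0\le s'\le s<s_*$,
\begin{align}
\int_{s'}^{s}\frac Kw\,ds&=\epsilon\sum_{s'<s_j\le s}\chi(b_j)+O(\epsilon R),\label{kick}\\
\mathbf e(s)-\mathbf e(s')&=\epsilon\sum_{s'<s_j\le s}E(s_j)\nabla\psi(b_j)+O(\epsilon R),\label{turn}
\end{align}
where $R=N(s')+N(s)+\epsilon\int_{s'}^sN^2ds$. These bounds hold for each configuration.

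\emph{Lemma 1.} If $\beta$ is small enough, then with overwhelming probability $s_*>5\Lambda\ell$, and on this stretch time and arc length differ by $O(\epsilon\Lambda\ell)$.

\emph{Proof.} Put $L=5\Lambda\ell$. An interval of length 6 holds a Poisson number of points with bounded mean. So $N$ exceeds $\beta\Lambda$ somewhere on $[0,L]$ with probability at most $CLe^{-\beta\Lambda}$, and $\ln L=o(\Lambda)$.

Since $\nu L\ge\Lambda$, with overwhelming probability $(-3,L]$ holds at most $C\nu L$ points. Then $\int_0^LN\,ds\le C\nu L$, which bounds the difference between time and arc length by Eq.~(\ref{small}). It also gives $\epsilon R\le2\beta+C\beta\Lambda\epsilon^2\nu L\le C\beta$.

The sum in Eq.~(\ref{turn}), with $s'=0$ and stopped at $s_*$, is a martingale. Including the factor $\epsilon$, its jumps are $O(\epsilon)=O(1/\Lambda)$ and its predictable variance is $O(\epsilon^2\nu L)=O(1/\Lambda)$. By Bernstein's inequality for martingales it stays below $1/20$ with overwhelming probability. For small $\beta$ neither stopping condition is then met on $[0,L]$. $\square$

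\textbf{4.} Put $\tau=s/\ell$ and $p=\ell\dot y$. Equation (\ref{jac}) becomes
\begin{equation}\label{sc}
dy=\frac pw\,d\tau,\qquad dp=-dQ\,y,\qquad Q=\ell\int\frac Kw\,ds .
\end{equation}
The lens model built on the same points is the system (\ref{sc}) with $w=1$ and with $Q$ replaced by
\[
Q^0=\lambda\sum_j\chi(b_j),\qquad\lambda=\epsilon\ell .
\]
The sum runs over the points already passed. They have intensity $\mu\,d\tau\,db$ with $\mu=\nu\ell$, so the exponents of this model per unit $\tau$ are $\mu F_i(\kappa)$. For $\kappa\ge1$ we have $\mu=1$ and $\lambda=\kappa$. For $\kappa\le1$ we have $\lambda=\kappa^{1/3}$, $\mu=\lambda^{-2}$ and $\Lambda=\ell$.

In terms of $z=p+Qy$ the system reads
\[
\frac{dy}{d\tau}=\frac{z-Qy}w,\qquad\frac{dz}{d\tau}=\frac{Q(z-Qy)}w .
\]
So its symplectic transfer matrix $T$ is continuous in $Q$ and $1/w$ under bounded pointwise convergence. On an interval of length $\theta$ in $\tau$, count $Q$ from the left end and put $H=1+\sup\|Q\|$. Gronwall's inequality for $|y|+|z|/H$ gives
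\begin{equation}\label{gron}
\|T\|\le2He^{4H\theta}.
\end{equation}

If $\kappa_*<\infty$, the lens model has a limit in law. For $\kappa_*>0$ it is the lens model at $\kappa_*$. For $\kappa_*=0$, since $\mu\lambda^2=1$ and $\int\chi\,db=0$, the process $Q^0$ tends to a Brownian motion in symmetric matrices with the covariance (\ref{cov}).

Call a unit $k$-vector \emph{isotropic} if it is decomposable and the symplectic form vanishes on the subspace that it spans. Symplectic maps preserve this property, up to normalization. We use the following theorem \cite{GM}, \cite[Ch.~10]{BQ}. Let $T_1,T_2,\dots$ be independent, identically distributed real symplectic matrices with $\langle\ln\|T_1\|\rangle<\infty$, whose support generates a Zariski dense subgroup. Then their exponents are distinct and nonzero. Moreover, $A^{-1}\langle\ln|\wedge^k(T_A\cdots T_1)u|\rangle$ tends to the sum of the top $k$ exponents as $A\to\infty$, uniformly over isotropic $u$. The same limit holds with the operator norm.

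The theorem applies to the limit matrices over unit intervals of $\tau$. Integrability follows from Eq.~(\ref{gron}). Write
\[
U(\theta)=\begin{pmatrix}1&\theta\\0&1\end{pmatrix},\qquad
L(S)=\begin{pmatrix}1&0\\-S&1\end{pmatrix}.
\]
The support contains $U(1)$, so the Zariski closure contains every $U(\theta)$. The support also contains $U(1-\theta)L(S)U(\theta)$ for $S$ proportional to $\chi(b)$. For $\kappa_*>0$ this matrix is produced by a single lens, and for $\kappa_*=0$ by continuous paths $Q$ approaching a step. By Eq.~(\ref{cov}) the matrices $\chi(b)$ span all symmetric matrices, so the closure contains every $L(S)$. Commutators of the generators of $U$ and $L$ give the whole symplectic algebra.

For $\kappa_*<\infty$, let $\gamma_1^*>\dots>\gamma_{d-1}^*>0$ be the exponents of the limit system divided by the limit of $g$. For $\kappa_*=0$, rescaling $\tau$ gives $\gamma_i^*=\gamma_iI^{1/3}$, where the numbers $\gamma_i$ depend only on $d$. For $\kappa_*=\infty$, let all $\gamma_i^*$ equal the volume $\omega$ of the unit ball in $\mathbb R^{d-1}$. In every case put $\gamma_d^*=-\gamma_{d-1}^*$ and $\Sigma_k=\gamma_1^*+\dots+\gamma_k^*$.

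\textbf{5.} We can now follow the true stability matrix over distances of order $\Lambda\ell$.

\emph{Lemma 2.} One has $\mu F_i(\kappa)/g\to\gamma_i^*$. For every $\eta>0$, with overwhelming probability,
\begin{equation}\label{win}
\Bigl|\,\ln\|\wedge^kJ_t\|-g\Sigma_k\,t/\ell\,\Bigr|\le\eta g\Lambda
\end{equation}
for all $0\le t\le3\Lambda\ell$ and $0\le k\le d$.

\emph{Proof.} The case $k=0$ is trivial, and by symplectic symmetry $k=d$ is the same as $k=d-2$. So fix $1\le k\le d-1$.

Cut the axis $s>0$ into blocks of length $A\ell$, where $A$ is a large integer chosen below. The \emph{enlarged} block includes the three preceding units of length. Let $\mathcal N_q$ be the number of points in the $q$th enlarged block. Let $T_q$ and $T_q^0$ be the transfer matrices of the true system and of the lens model across the $q$th block. Statements about $T_q$ refer to the event that the block ends before $s_*$. For isotropic $u$ put
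\[
\xi_q(u)=\frac{\ln|\wedge^kT_q\,u|}g,\qquad\bar\xi_q=\frac{\ln\|\wedge^kT_q\|}g .
\]

\emph{(a) A crude bound.} We construct variables $B_q$, determined by the points of the enlarged block, such that
\begin{equation}\label{crude}
g^{-1}\ln\|\wedge^kT\|\le B_q
\end{equation}
for the true and the lens matrices $T$ of every part of the block. Each exponential moment of $B_q$ will stay bounded along the sequence. Since $\|\wedge^kT^{-1}\|=\|\wedge^kT\|$, also $|\xi_q(u)|\le B_q$.

Let $\kappa_*=0$. Equation (\ref{kick}) gives
\begin{equation}\label{err}
\sup\|Q-Q^0\|\le C\lambda\sup N+C\lambda\epsilon\int N^2ds .
\end{equation}
Before $s_*$ the last term is at most $C\lambda\epsilon\Lambda\mathcal N_q=C\mathcal N_q/\mu$. By Eq.~(\ref{gron}) we can take
\[
B_q=C_A\bigl(1+\sup\|Q^0\|+\lambda\sup N+\mathcal N_q/\mu\bigr).
\]
Here $Q^0$ is a centered compound Poisson process with bounded jumps and variance, and $\mathcal N_q$ is Poisson with mean $O(A\mu)$. Covering the block by intervals of length 6 gives $\langle e^{\sup N}\rangle\le1+CA\mu$. By Jensen's inequality, for each fixed $x>0$,
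\begin{equation}\label{jen}
\langle e^{x\lambda\sup N}\rangle\le(1+CA\lambda^{-2})^{x\lambda}\to1 .
\end{equation}
So all exponential moments of $B_q$ are bounded.

Let $\kappa_*>0$. Cut the block into cells of unit length in $s$. A cell with $N\equiv0$ is a free flight and contributes at most $1/\ell$ to $\ln\|T\|$. In a cell with $\max N=N_c\ge1$, Eq.~(\ref{small}) gives $H\le C(1+\lambda N_c)$ and $H/\ell\le C$. By Eq.~(\ref{gron}) it contributes at most $CgN_c$. Each point is counted in at most five cells, so we can take $B_q=C_A(1+\mathcal N_q)$. For the lens model the same bound follows by multiplying norms. The mean of $\mathcal N_q$ is now bounded.

In both cases let $B_q^0\le B_q$ be the same expression computed from the points of the block itself.

\emph{(b) Comparison on one block.} We construct events $\mathcal E_q$, determined by the points of the enlarged block, whose probability tends to one. We also construct variables $\zeta_q(u)$ and $\bar\zeta_q$, determined by the points of the block itself and bounded in modulus by $B_q^0$. On $\mathcal E_q$ they will satisfy
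\begin{equation}\label{cmp}
\xi_q(u)\ge\zeta_q(u)-1,\qquad\bar\xi_q\le\bar\zeta_q+1
\end{equation}
for all isotropic $u$. For large fixed $A$ and late terms of the sequence, they will also satisfy
\begin{equation}\label{mean}
\inf_u\langle\zeta_q(u)\rangle\ge(\Sigma_k-\eta)A,\qquad\langle\bar\zeta_q\rangle\le(\Sigma_k+\eta)A .
\end{equation}

If $\kappa_*=0$, both terms in Eq.~(\ref{err}) tend to zero in probability. For the first this follows from Eq.~(\ref{jen}). The mean of the second is $O(\lambda\epsilon\mu A)=O(A/\ell)$. Also $w\to1$ uniformly by Eq.~(\ref{small}), and $\sup\|Q^0\|$ is bounded in probability. Hence $T_q(T_q^0)^{-1}\to1$ on suitable events $\mathcal E_q$.

If $\kappa_*>0$, then $\nu\to0$. Let $\mathcal E_q$ be the event that the points of the enlarged block are more than three units away from each other and from the ends of the block, and that their number is below a bound growing sufficiently slowly. On this event the path is straight from $s_j$ until it meets the $j$th scatterer, so points with $|b_j|\ge1$ have no effect. By Eqs.~(\ref{jac}) and (\ref{kick}), each other point contributes the matrix
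\begin{equation}\label{one}
\begin{pmatrix}1+O(\epsilon)&O(1/\ell)\\-\lambda\chi(b_j)+O(\lambda\epsilon)&1+O(\epsilon)\end{pmatrix}.
\end{equation}
For $\kappa_*<\infty$ we again get $T_q(T_q^0)^{-1}\to1$.

Thus for every $\kappa_*<\infty$ we may take for $\zeta_q,\bar\zeta_q$ the values of $\xi_q,\bar\xi_q$ in the lens model. By convergence in law and part (a), their means tend to those of the limit system, uniformly in $u$. Equation (\ref{mean}) then follows from the theorem quoted in Sec.~4.

Let $\kappa_*=\infty$. Suppose that the block holds $M$ points with $|b_j|<1$, separated from each other and from its ends by intervals $\theta_0,\dots,\theta_M$ of $\tau$. By Eq.~(\ref{one}), $\kappa^{-M}T_q=Z+o(1)$ on $\mathcal E_q$. Here $Z=U(A)$ if $M=0$, and otherwise
\[
Z=(-1)^M\theta_1\cdots\theta_{M-1}\begin{pmatrix}\theta_M\\1\end{pmatrix}\chi(b_M)\cdots\chi(b_1)\begin{pmatrix}1&\theta_0\end{pmatrix}.
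\]
The law of $Z$ does not change along the sequence, and the matrices $\chi(b_j)$ are almost surely invertible.

Let $u$ be spanned by the orthonormal columns of $\binom YP$. Isotropy gives $(Y+iP)^\dagger(Y+iP)=1$. So $\wedge^k(Y+\theta P)$ is a vector polynomial in $\theta$ of degree at most $k$, with norm one at $\theta=i$. Such polynomials form a compact family that excludes zero, and $\theta_0$ has a bounded density on $\{M\ge1\}$. Therefore
\[
\sup_u\,\mathrm{Prob}\{|\wedge^kZ\,u|<x\}\to0\quad\text{as }x\to0 .
\]
Let $x\to0$ sufficiently slowly along the sequence. Put $\bar\zeta_q=kM$. Put $\zeta_q(u)=kM$ if $|\wedge^kZ\,u|\ge x$, and $\zeta_q(u)=-B_q^0$ otherwise. Equation (\ref{cmp}) holds because $\ln\kappa/g\to1$, $g\to\infty$ and $B_q=B_q^0$ on $\mathcal E_q$. Equation (\ref{mean}) holds because $\langle M\rangle=\omega A$.

\emph{(c) Summation.} In all cases
\begin{equation}\label{all}
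\xi_q(u)\ge\zeta_q(u)-W_q,\qquad\bar\xi_q\le\bar\zeta_q+W_q,
\end{equation}
where $W_q=1$ on $\mathcal E_q$ and $W_q=1+2B_q$ otherwise. We have $\langle W_q\rangle\to1$, and we take $A>2/\eta$.

The same inequalities hold for the lens model. Its quantity $A\mu(F_1+\dots+F_k)/g$ lies between the infimum over $u$ of the mean of its $\xi_q(u)$ and the mean of its $\bar\xi_q$. As $\eta$ is arbitrary, the first assertion of the lemma follows.

For the true system, fix an isotropic $u_0$. Let $u_q$ be its normalized image after $q$ blocks, frozen after $s_*$. Then
\[
\sum_{q}\xi_q(u_{q-1})\le g^{-1}\ln\Bigl\|\wedge^k\prod_qT_q\Bigr\|\le\sum_q\bar\xi_q .
\]
The points of the $q$th block are independent of the past, which determines $u_{q-1}$. So $\zeta_q(u_{q-1})$ has conditional mean at least $(\Sigma_k-\eta)A$ and bounded conditional exponential moments. The $\bar\zeta_q$ are independent, and so are the $W_q$ with $q$ of a given parity.

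There are $O(\Lambda/A)$ blocks in $[0,4\Lambda\ell]$. By Chernoff's bound, with overwhelming probability all partial sums of these variables obey the corresponding bounds on their means to within $\eta\Lambda$. With overwhelming probability also $\max_qB_q\le\eta\Lambda$, which controls an incomplete last block. Together with Lemma 1 and Eq.~(\ref{all}), this gives
\[
\bigl|g^{-1}\ln\|\wedge^kT\|-\Sigma_k\,s/\ell\bigr|\le C\eta\Lambda
\]
for the transfer matrix of every interval $[0,s]$ with $s\le4\Lambda\ell$. The constant $C$ does not depend on $\eta$ or $A$.

Replacing $s$ by $t$ costs $O(\epsilon\Lambda)$. Replacing $T$ by $J_t$ costs $O(\ln\ell)=o(\Lambda)$. Renaming $\eta$ gives Eq.~(\ref{win}). $\square$

\textbf{6.} Beyond the transport time the argument above is not available, because the particle can revisit old scatterers. But stationarity makes Eq.~(\ref{win}) equally probable on every later stretch, whatever its relation to the earlier ones. It remains to join the stretches without losing growth. We use a crude form of the avalanche principle of Goldstein and Schlag \cite{GS}, and include its proof.

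\emph{Lemma 3.} Let $h\ge0$, and let the matrices $A_1,\dots,A_M$ satisfy
\begin{gather*}
\bigl|\ln\|A_j\|-L_j\bigr|\le h,\qquad\ln\|\wedge^2A_j\|\le2L_j-8h-3,\\
\ln\|A_{j+1}A_j\|\ge L_j+L_{j+1}-h .
\end{gather*}
Then $\ln\|A_M\cdots A_1\|\ge\sum_jL_j-M(4h+1)$.

\emph{Proof.} Put $\phi=e^{-3h}$ and $\varrho=\phi^2/12$. The singular value decomposition gives $A_j=\|A_j\|(a_jc_j^T+D_j)$, with unit vectors $a_j,c_j$ and $a_j^TD_j=0$. Here $\|D_j\|=\|\wedge^2A_j\|/\|A_j\|^2\le\varrho$. The hypothesis on pairs gives $|c_{j+1}\cdot a_j|\ge\phi-3\varrho\ge3\phi/4$.

Let $x$ be a unit vector with $\varkappa=|c_j\cdot x|\ge\phi/2$. Then $|A_jx|\ge\|A_j\|\phi/2$, and
\[
\frac{|c_{j+1}\cdot A_jx|}{|A_jx|}\ge\frac{3\phi\varkappa/4-\varrho}{\varkappa+\varrho}\ge\frac\phi2 .
\]
Start from $x=c_1$ and iterate. $\square$

Let $\mathcal A_j$ be the event that Eq.~(\ref{win}) holds for the motion started at time $j\Lambda\ell$. By stationarity all these events have the same probability, at least $1-e^{-c_1\Lambda}$ with some $c_1>0$. With overwhelming probability they therefore all occur for $0\le j\le e^{c_1\Lambda/2}$. No independence is needed here.

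On this event take any $t$ with $\Lambda\ell\le t\le e^{c_1\Lambda/2}$. Divide $[0,t]$ into stretches of durations $t_j=\Lambda\ell$, with a last one of duration between $\Lambda\ell$ and $2\Lambda\ell$. Let $J^{(j)}$ be their stability matrices, and put
\[
A_j=\wedge^kJ^{(j)},\qquad L_j=g\Sigma_k\,t_j/\ell,\qquad h=\eta g\Lambda .
\]
Equation (\ref{win}) applies to each stretch and to each pair of neighbors. It also gives
\begin{align*}
\ln\|\wedge^2A_j\|&=\ln\|\wedge^{k-1}J^{(j)}\|+\ln\|\wedge^{k+1}J^{(j)}\|\\
&\le2L_j-(\gamma_k^*-\gamma_{k+1}^*)g\Lambda+2h .
\end{align*}
So for small $\eta$ Lemma 3 applies whenever $\gamma_k^*>\gamma_{k+1}^*$. With the upper bound from multiplying norms, it yields
\begin{equation}\label{long}
\bigl|\ln\|\wedge^kJ_t\|-g\Sigma_k\,t/\ell\bigr|\le5\eta g\,t/\ell .
\end{equation}
This covers all $k\le d-1$ if $\kappa_*<\infty$. If $\kappa_*=\infty$, it covers $k=d-1$. The lower bound for smaller $k$ then follows because $\ln\|\wedge^kJ_t\|$ is concave in $k$, while $\Sigma_k=k\omega$ is linear. Differences of Eq.~(\ref{long}) in $k$ give the individual exponents.

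For infinite time put $t_0=\Lambda\ell$ and $X=\ln\|\wedge^kJ_{t_0}\|\ge0$. By subadditivity, $t_0\sum_{i\le k}\sigma_i(\infty)$ is at most the average of $X$ along the trajectory, sampled at multiples of $t_0$. On $\mathcal A_0$ we have $X\le g\Lambda(\Sigma_k+\eta)$. Let $X'$ equal $X$ outside $\mathcal A_0$ and zero on it. Equation (\ref{triv}) and stationarity give $\langle X^2\rangle\le Ct_0^2$, whence $\langle X'\rangle\le Ct_0e^{-c_1\Lambda/2}$. By Birkhoff's theorem the time average of $X'$ has the same mean. Since $\ln t_0=o(\Lambda)$, Markov's inequality puts this average below $\eta$ with overwhelming probability.

Finally, Lemma 2 gives $g\gamma_i^*/\ell=(1+o(1))\,\nu F_i(\kappa)$. The conclusions are uniform in the range (\ref{range}). Otherwise they would fail along a sequence with $\epsilon\to0$ and $c\to0$, and $\kappa$ would converge in $[0,\infty]$ on a subsequence. We have proved the main result of this paper.

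\emph{Theorem.} Let $d\ge2$ and let $f$ be as in Sec.~2. For every $\eta>0$ there are $c,\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$ and $e^{-1/\sqrt\epsilon}\le\nu\le1$, the following hold with probability at least $1-e^{-c\Lambda}$, where $\Lambda\ge\epsilon^{-2/3}$ is given by Eq.~(\ref{scales}).

(i) For all $i\le d-1$ and all times $\Lambda\ell\le t\le e^{c\Lambda}$,
\begin{equation}\label{main}
\left|\frac{\sigma_i(t)}{\nu F_i(\kappa)}-1\right|\le\eta .
\end{equation}

(ii) For all $k\le d-1$,
\begin{equation}\label{inf}
\sum_{i\le k}\sigma_i(\infty)\le(1+\eta)\,\nu\sum_{i\le k}F_i(\kappa).
\end{equation}

The functions $F_i$ are continuous, positive and distinct, and
\begin{equation}\label{asy}
F_i(\kappa)\simeq
\begin{cases}
\gamma_i\,(I\kappa^2)^{1/3},&\kappa\to0,\\
\omega\ln\kappa,&\kappa\to\infty .
\end{cases}
\end{equation}

The assertions about $F_i$ are those of Sec.~4 and the first part of Lemma 2. By Birkhoff's theorem and Markov's inequality, statement (i) also describes the infinite trajectory. With overwhelming probability it holds for all starting times outside a set of exponentially small density.

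\textbf{7.} To compare with earlier formulas, take $d=2$ and restore the units. There is one positive exponent,
\begin{equation}\label{phys}
\sigma\simeq\frac{nv}\alpha\,F(\kappa),\qquad\kappa=\frac{V_0\alpha^2}{mv^2n}.
\end{equation}
The white-noise constant is known \cite{H,DG}: $\gamma_1=6^{1/3}\sqrt\pi/[2\Gamma(1/6)]=0.289\ldots$ Hence
\begin{align}
\sigma&\simeq\gamma_1\left(\frac{I\,n\alpha V_0^2}{m^2v}\right)^{1/3},&&\kappa\ll1,\label{weak}\\
\sigma&\simeq\frac{2nv}\alpha\ln\frac{V_0\alpha^2}{mv^2n},&&\kappa\gg1 .\label{strong}
\end{align}
Equation (\ref{weak}) has the form found in the white-noise approximation \cite{AL,Ka}, and Eq.~(\ref{strong}) is Krylov's law (\ref{kry}) with the deflection angle inside the logarithm. Neither form is new in itself. What the theorem adds is their proof for the Hamiltonian gas, the uniform crossover between them for the whole spectrum, and their validity for an exponentially large number of transport times.

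In our units Eq.~(\ref{ely}) reads $\sigma=c\,\epsilon\nu^{1/4}$. It fails in both directions within its own domain of small angles and low density. For $\nu=\epsilon^2$ it predicts the order $\epsilon^{3/2}$, while Eq.~(\ref{inf}) bounds the true infinite-time exponent by $(2+o(1))\,\epsilon^2\ln(1/\epsilon)$. For $\nu=\epsilon$ it predicts $\epsilon^{5/4}$, while Eq.~(\ref{main}) gives the larger rate $F(1)\,\epsilon$ up to times $e^{c/\epsilon}$.

A likely origin of the linear law can be seen in the four stability matrices of Ref.~\cite{E}. In the notation of that paper, put $y=-\delta\rho$ for a scatterer above the path and $y=\delta\rho$ for one below it. All four matrices give $\delta\phi'=\delta\phi-\xi y$. The first two then give $y'=y+\eta\,\delta\phi'$, but the last two give $y'=y-\eta\,\delta\phi'$. The flight lengths $\eta$ thus enter with random signs. When small kicks and flights both have zero mean, one expects an exponent proportional to the product of their widths. Physical flights are positive, and this leads to the power $2/3$.

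We close with the limits of the result. The profile must have compact support, and the confined two-particle system of Ref.~\cite{E} is not treated. Above all, we have not proved the lower bound matching Eq.~(\ref{inf}), or even that $\sigma_1(\infty)$ is positive. To do so one must exclude cancellation between stretches longer than $e^{c\Lambda}$, on which some of the events $\mathcal A_j$ may fail.

\end{document}
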